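\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\mx}{\textnormal{\textsf{max}}}
\newcommand{\rk}{\textnormal{\textsf{rank}}}

\title{Maximal repetition of a letter in reduced decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask how often one letter can occur in a reduced decomposition of a permutation of $n$. If the permutation has no decreasing subsequence of length $r+1$, where $r\ge4$ is fixed, then the largest possible number of occurrences is $(r-1)n/2-\Theta(\sqrt n)$. For the permutations that encode rhombus tilings of a $2r$-gon with long sides, we find the maximal multiplicity of every letter to within $O(\sqrt n)$. We also show that almost every permutation has a reduced decomposition in which the middle letter occurs at least $n^{5/4-o(1)}$ times.
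\end{abstract}

\maketitle

\section{Introduction}

Many features of the reduced decompositions of a permutation can be read from the patterns in its one-line notation. Repetition is one of them. Tenner proved that the number of repeated letters in a reduced decomposition of $w$ is at most the number of $321$- and $3412$-patterns in $w$, and characterized equality \cite{tenner-rep}. Tenner and Vatter have since identified the number of repeated letters with the cyclomatic number of the inversion graph \cite{tenner-vatter}.

The total amount of repetition does not depend on the reduced decomposition, but its distribution among the letters does. In \cite{tenner-range}, Tenner gave a formula for the least number of occurrences of $s_k$, and an upper bound in terms of patterns for the greatest number, $\mx_k(w)$. The maximum is much the harder quantity. For the longest permutation $w_0$ it was studied by Gaetz, Gao, Jiradilok, Nenashev, and Postnikov \cite{ggjnp}, and finding it is the pseudoline version of the $k$-set problem, which goes back to Lov\'asz \cite{lovasz}. The best known bounds for the middle letter are
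\begin{equation}\label{eqn:known}
\Omega\big(n^{\log 26/\log 13}\big)\le \mx_{\lfloor n/2\rfloor}(w_0)\le O\big(n^{4/3}\big),
\end{equation}
where $\log26/\log13=1.2702\ldots$. The upper bound, which holds for every letter and every permutation, is Dey's \cite{dey}, as extended to pseudolines by Tamaki and Tokuyama \cite{tamaki-tokuyama}. The lower bound is a recent theorem of Holmsen and Lee \cite{holmsen-lee}.

It is natural to ask what happens when a pattern is forbidden. Every reduced decomposition extends to one for $w_0$, and $w_0$ contains only decreasing patterns. Thus forbidding any other pattern does not change the extremal problem. Our main result, Theorem~\ref{thm:main}, settles the remaining cases asymptotically, including the order of the second term. Theorem~\ref{thm:blocks} gives an asymptotic formula for $\mx_k(w)$, for every $k$, when $w$ consists of a bounded number of long increasing blocks in decreasing order. This solves the $k$-set problem asymptotically for pseudolines that form a bounded number of large parallel classes. Theorem~\ref{thm:random} shows that polynomially superlinear repetition is possible for almost every permutation. We do not improve either exponent in~\eqref{eqn:known}, and that problem remains open.

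Our constructions rely on the walks and the substitution introduced by Holmsen and Lee, which we reprove in the slightly more general form that we need. We add two ingredients: a way to pass many values through a few small blocks with almost no loss, and a way to transfer a walk to a random permutation. Our upper bounds adapt the arguments of Lov\'asz and Dey.

Section~\ref{section:definitions} contains the definitions and two elementary lemmas, and Section~\ref{section:main} states the theorems. The walks are constructed in Section~\ref{section:preliminaries}, and the theorems are proved in Section~\ref{section:proofs}.

\section{Definitions}\label{section:definitions}

We use \cite{bjorner-brenti} as a general reference. Multiplying $w\in\Sn$ on the right by the simple reflection $s_i$ interchanges the entries in positions $i$ and $i+1$. A \emph{reduced decomposition} of $w$ is a shortest product of simple reflections equal to $w$. An \emph{inversion} of $w$ is a pair of values $p<q$ with $q$ to the left of $p$.

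We read a reduced decomposition from left to right, starting at the identity. Each letter transposes two adjacent values that form an inversion of $w$, and no pair is transposed twice. Conversely, if the inversion sets of $u_0,\ldots,u_T,w$ form an increasing chain, then some reduced decomposition of $w$ passes through $u_0,\ldots,u_T$ in order \cite[Proposition 3.1.3]{bjorner-brenti}.

\begin{defn}
Let $\mx_k(w)$ be the largest number of occurrences of $s_k$ in a reduced decomposition of $w$. With $k$ fixed, the \emph{front} of a permutation is the set of values in its first $k$ positions. An occurrence of $s_k$ removes a value $p$ from the front and inserts a value $q>p$. We call this the \emph{exchange} $(p,q)$.
\end{defn}

\begin{defn}
Let $\rk(q)$ be the length of the longest decreasing subsequence of $w$ that begins with $q$. The values of rank $x$ form \emph{layer} $x$, and $L_x$ is the number of values of rank at most $x$. An exchange $(p,q)$ \emph{crosses} $x$ if $\rk(p)\le x<\rk(q)$, and its \emph{span} is $\rk(q)-\rk(p)$.
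\end{defn}

If $p<q$ is an inversion, then $\rk(p)<\rk(q)$. Hence every span is positive. Moreover, the values in a layer are never transposed with each other, so the front always meets a layer in an initial segment of that layer.

\begin{lem}\label{lem:flux}
The number $F_x$ of exchanges crossing $x$ satisfies
$$F_x\le\min\{k,\,n-k,\,L_x,\,n-L_x\}.$$
The number of exchanges is at most $\sum_x F_x$, which is the sum of their spans.
\end{lem}

\begin{proof}
Consider the number of values of rank at most $x$ in the front, and the number of values of rank greater than $x$ outside the front. These are at most $\min\{k,L_x\}$ and $\min\{n-k,n-L_x\}$, respectively. An exchange crossing $x$ lowers both by one, and no other letter changes them. The last statement is immediate.
\end{proof}

The next lemma produces reduced decompositions from sequences of fronts. It is a form of the correspondence with strongly separated sets \cite{leclerc-zelevinsky}; see also \cite{ggjnp,holmsen-lee}.

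\begin{lem}\label{lem:fronts}
Let $w\in\Sn$, and let $A_0,\ldots,A_T$ be $k$-subsets of $\{1,\ldots,n\}$ such that
\begin{enumerate}
\item[(i)] if $s<t$, then every element of $A_s\setminus A_t$ is less than every element of $A_t\setminus A_s$, and
\item[(ii)] if $p<q$, $p\notin A_t$, and $q\in A_t$, then $p<q$ is an inversion of $w$.
\end{enumerate}
Then $\mx_k(w)\ge\sum_{t=1}^T|A_{t-1}\setminus A_t|$.
\end{lem}

\begin{proof}
Fix $t$. Put $p$ before $q$ if the last of $A_0,\ldots,A_t$ containing exactly one of them contains $p$. If there is no such set, put them in increasing order. This is a lexicographic order, so it defines a permutation $u_t$, whose front is $A_t$.

By (i), if $p<q$ and some set contains $q$ but not $p$, then no later set contains $p$ but not $q$. Thus the inversion sets of the $u_t$ increase with $t$. By (ii), they are contained in that of $w$. A reduced decomposition through all of the $u_t$ makes at least $|A_{t-1}\setminus A_t|$ exchanges between $u_{t-1}$ and $u_t$.
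\end{proof}

\begin{defn}
Let $a=(a_1,\ldots,a_r)$ be nonnegative integers with sum $n$. Cut $12\cdots n$ into consecutive blocks $B_1,\ldots,B_r$ of these lengths, and let $w_a=B_r\cdots B_2B_1$.
\end{defn}

The permutation $w_a$ avoids the pattern $(r+1)r\cdots1$; that is, it has no decreasing subsequence of length $r+1$. If no block is empty, then its layers are its blocks. Its reduced decompositions, up to commutation, encode the rhombus tilings of a centrally symmetric $2r$-gon with sides $a_1,\ldots,a_r$ (see \cite{elnitsky}).

\begin{ex}\label{ex:45312}
Let $a=(2,1,2)$ and $k=2$, so that $w_a=45312$. Lemma~\ref{lem:flux} gives $\mx_2(w_a)\le2+2$. The fronts $12,13,14,34,45$ attain this bound, and they come from the reduced decomposition $s_2s_3s_2s_1s_2s_4s_3s_2$.
\end{ex}

\section{The main theorems}\label{section:main}

Let $M_k(n,r)$ be the maximum of $\mx_k(w)$ over all $w\in\Sn$ that avoid $(r+1)r\cdots1$, and let $M(n,r)$ be the maximum of $M_k(n,r)$ over all $k$. Set
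$$\eta=\tfrac12\log_213=1.8502\ldots.$$

\begin{thm}\label{thm:main}
There are absolute constants $c,C>0$ such that the following hold.
\begin{enumerate}
\item[(a)] For all $r\ge2$ and $1\le k<n$,
$$0\le (r-1)\min\{k,n-k\}-M_k(n,r)\le Cr^{1+\eta}\sqrt n.$$
\item[(b)] If $4\le r\le n^{1/5}$, then
$$M(n,r)\le \frac{(r-1)n}{2}-c\,r^{5/2}\sqrt n.$$
\end{enumerate}
In particular, $M(n,r)=(r-1)n/2-\Theta(\sqrt n)$ for each fixed $r\ge4$.
\end{thm}

Part (a) shows that $M(n,r)\sim(r-1)n/2$ whenever $2\le r=o(n^{1/(2\eta)})$, where $1/(2\eta)=0.2702\ldots$. By Dey's bound, this fails when $r/n^{1/3}\to\infty$. The hypothesis $r\ge4$ in part (b) is necessary, because a middle block of length one, as in Example~\ref{ex:45312}, gives $M(n,3)\ge n-2$.

The bound of Lemma~\ref{lem:flux} is also asymptotically exact for individual permutations $w_a$.

\begin{thm}\label{thm:blocks}
For each $r\ge2$ there is a constant $C_r$ such that, if $a_x\ge C_r\sqrt n$ for all $x$, then for every $k$,
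$$0\le\sum_{x=1}^{r-1}\min\{k,\,n-k,\,L_x,\,n-L_x\}-\mx_k(w_a)\le C_r\sqrt n,$$
where $L_x=a_1+\cdots+a_x$.
\end{thm}

Our last theorem concerns typical permutations. For these, the formula in \cite{tenner-range} shows that the least multiplicity of the middle letter is about $n/4$.

\begin{thm}\label{thm:random}
There is a constant $c>0$ such that a uniformly random $w\in\Sn$ satisfies
$$\mx_{\lfloor n/2\rfloor}(w)\ge c\,\frac{n^{5/4}}{(\log n)^{1/4}}$$
with probability tending to $1$.
\end{thm}

\section{Preliminaries for the constructions}\label{section:preliminaries}

\subsection{Heights and walks}

A front for $w_a$ is determined by how many values it takes from each block, so we can work with vectors. Write $e_x$ for the $x$th unit vector.

\begin{defn}
A sequence $h_0,\ldots,h_T$ of integer vectors is \emph{admissible} if there are no $s<t$ and $x<y$ with $h_t(x)>h_s(x)$ and $h_t(y)<h_s(y)$. A \emph{move at $x$} adds $e_{x+1}-e_x$ to a vector.
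\end{defn}

\begin{lem}\label{lem:heights}
Let $h_0,\ldots,h_T\in\mathbb Z^r$ be admissible, with consecutive terms distinct. If every $h_t$ has sum $k$ and satisfies $0\le h_t(x)\le a_x$ for all $x$, then $\mx_k(w_a)\ge T$.
\end{lem}

\begin{proof}
Let $A_t$ consist of the first $h_t(x)$ values of each block $B_x$. Between two times, no block both gains and loses values, so admissibility gives condition (i) of Lemma~\ref{lem:fronts}. A pair as in condition (ii) lies in two different blocks, and hence is an inversion.
\end{proof}

The following notions are due to Holmsen and Lee \cite{holmsen-lee}.

\begin{defn}
A \emph{walk} is a sequence of integers $p_0,\ldots,p_T$ with $|p_t-p_{t-1}|=1$, together with finitely supported integer vectors $v_0,\ldots,v_T$ indexed by $\mathbb Z$. The only odd coordinate of $v_0$ is at $p_0$. If step $t$ goes between $x$ and $x+1$, in either direction, then $v_t$ is obtained from $v_{t-1}$ by a move at $x$.

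Let $I_t(x)$ be the smallest interval with even endpoints containing $v_{t-1}(x)$ and $v_t(x)$. For steps $s<t$, coordinate $x$ \emph{may rise} if $\max I_t(x)>\min I_s(x)$, and it \emph{may fall} if $\min I_t(x)<\max I_s(x)$. A \emph{conflict} is a pair $x<y$ such that $x$ may rise and $y$ may fall. The walk is \emph{robust} if no two of its steps have a conflict.
\end{defn}

The only odd coordinate of $v_t$ is at $p_t$. Thus $I_t(x)$ has length two if $x\in\{p_{t-1},p_t\}$, and is a single point otherwise. The definitions are preserved by the reflection that sends $p$ to $-p$ and $v(x)$ to $-v(-x)$.

\begin{lem}\label{lem:walks}
\leavevmode
\begin{enumerate}
\item[(a)] The vectors of a robust walk form an admissible sequence.
\item[(b)] In a robust walk, if $s<t$, $p_s=p_t=x$, and $v_s(x)=v_t(x)$, then
$$v_t(x+1)\ge v_s(x+1)+2\quad\text{and}\quad v_t(x-1)\le v_s(x-1)-2.$$
\item[(c)] If a walk stays in $[b,b']$ from the start of step $s$ to the end of step $t$, then any conflict $x<y$ between these steps has $b<x<y<b'$.
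\end{enumerate}
\end{lem}

\begin{proof}
A single move does not violate admissibility. A violation between $v_s$ and $v_t$ with $t\ge s+2$ would be a conflict between steps $s+1$ and $t$. This proves (a).

For (b), we may assume that coordinate $x$ does not take the value $v_s(x)$ strictly between times $s$ and $t$. Then it stays on one side of this value, so one of the steps $s+1$ and $t$ is a move at $x$. If it is step $s+1$, then coordinate $x$ rises from time $s+1$ to time $t$, and (a) gives $v_t(x+1)\ge v_{s+1}(x+1)>v_s(x+1)$. If it is step $t$, then coordinate $x$ rises from time $s$ to time $t-1$, and $v_t(x+1)>v_{t-1}(x+1)\ge v_s(x+1)$. Both $v_s(x+1)$ and $v_t(x+1)$ are even, so they differ by at least two. The other inequality follows by reflection.

For (c), the coordinates outside $[b,b']$ are constant and even, so they take no part in a conflict. Coordinate $b$ never increases. Thus it may rise only if $v_s(b)=v_{t-1}(b)$ is odd, which forces the two steps to be consecutive steps $b+1\to b\to b+1$. In that case $\max I_s(b+1)=\min I_t(b+1)$, and no coordinate greater than $b$ may fall. Hence $x\ne b$. By reflection, $y\ne b'$.
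\end{proof}

\subsection{Refining a walk}

For $\mu\ge2$, let $R_\mu$ be the sequence of positions
$$0,-1,0,-1,0,1,0,1,\,(2,1,0,1)^{\mu+1},\,2,1,2,3,2,3,2,$$
where the exponent denotes repetition. It has $4\mu+18$ steps, making $4$, $2\mu+5$, $2\mu+5$, and $4$ moves at $-1$, $0$, $1$, and $2$, respectively. Measured from the starting vector, its coordinates behave as follows.
$$\begin{array}{c|ccccc}
\text{coordinate}&-1&0&1&2&3\\
\hline
\text{least value}&-4&-2\mu-1&0&0&0\\
\text{greatest value}&0&4&3&2\mu+5&4\\
\text{final value}&-4&-2\mu-1&0&2\mu+1&4
\end{array}$$

\begin{defn}
Fix $\mu,\nu\ge2$, and let $\alpha=\mu+\nu+1$. For a vector $v$, define $\widehat v$ by
$$\widehat v(2x+1)=4v(x)+4v(x+1),\qquad
\widehat v(2x)=\begin{cases}\alpha v(x)&\text{if $v(x)$ is even,}\\ \alpha v(x)+\mu-\nu&\text{if $v(x)$ is odd.}\end{cases}$$
The \emph{$(\mu,\nu)$-refinement} of a walk starts at position $2p_0$ with vector $\widehat v_0$. It replaces each step $x\to x+1$ by the \emph{segment} $2x+R_\mu$, and each step $x\to x-1$ by the segment $2x-R_\nu$.
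\end{defn}

The only odd coordinate of $\widehat v_t$ is at $2p_t$. The last row of the table, together with its reflection, shows that the segment of step $t$ leads from $\widehat v_{t-1}$ to $\widehat v_t$. The case $\mu=\nu=2$ is the substitution of \cite{holmsen-lee}, and the next proof follows the one given there.

\begin{prop}\label{prop:refine}
During the segment of step $t$, coordinate $2x$ stays in $\alpha I_t(x)$ and coordinate $2x+1$ stays in $4I_t(x)+4I_t(x+1)$, for every $x$. The refinement of a robust walk is robust.
\end{prop}

\begin{proof}
Suppose that $p_\tau=x$. The table and its reflection give the following ranges, measured from $\widehat v_\tau$:
\begin{equation}\label{eqn:ranges}
\begin{array}{c|cc}
\text{coordinate}&2x-1&2x+1\\
\hline
\text{segment ending at }\widehat v_\tau&[0,4]&[-4,0]\\
\text{segment starting at }\widehat v_\tau&[-4,0]&[0,4]
\end{array}
\end{equation}
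For both of the corresponding steps, the interval at $x$ is $[v_\tau(x)-1,v_\tau(x)+1]$. This proves the first statement for the odd-indexed coordinates that change.

Now let $x$ be an endpoint of a rightward step $t$. During its segment, coordinate $2x$ has least value $\alpha\min I_t(x)$, and exceeds this by at most $2\mu+5\le2\alpha$. Leftward steps are symmetric, and the statement is clear for coordinates that do not change. Since all of the containing intervals have even endpoints, they also contain the intervals $I$ of the refined steps.

We next show that there is no conflict within a segment. By reflection, it is enough to consider $R_\mu$. By Lemma~\ref{lem:walks}(c), a conflict $i<j$ has $i,j\in\{0,1,2\}$. During the first four steps, coordinates $1$ and $2$ rest at their least values, which are even. So the earlier step is not one of these. During the last four steps the same is true of coordinates $0$ and $1$, so the later step is not one of those. In between, the walk stays in $[0,2]$, where Lemma~\ref{lem:walks}(c) leaves no room for a conflict.

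Finally, suppose that there is a conflict $i<j$ between refined steps in the segments of steps $s<t$. By the first statement, between steps $s$ and $t$ some $x\in\{\lfloor i/2\rfloor,\lceil i/2\rceil\}$ may rise and some $y\in\{\lfloor j/2\rfloor,\lceil j/2\rceil\}$ may fall. We have $x\le y$, so robustness forces $x=y$. Consequently $i=2x-1$ or $j=2x+1$.

Because $x$ may both rise and fall, $I_s(x)$ and $I_t(x)$ are the same interval of length two. Thus the walk is at $x$ at times $\sigma\in\{s-1,s\}$ and $\tau\in\{t-1,t\}$, with $v_\sigma(x)=v_\tau(x)$. If $\sigma=\tau$, then~\eqref{eqn:ranges} excludes both a rise at $2x-1$ and a fall at $2x+1$. If $\sigma<\tau$, then Lemma~\ref{lem:walks}(b) gives
$$\widehat v_\tau(2x+1)\ge\widehat v_\sigma(2x+1)+8\quad\text{and}\quad\widehat v_\tau(2x-1)\le\widehat v_\sigma(2x-1)-8,$$
and~\eqref{eqn:ranges} excludes them again. This is a contradiction.
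\end{proof}

\subsection{Passing many values through small blocks}

To come close to the bound of Lemma~\ref{lem:flux}, we need nearly all exchanges to have span one, while the intermediate blocks hardly change. The following proposition achieves both.

\begin{prop}\label{prop:passage}
Let $r\ge2$ and $K\ge1$. There is an admissible sequence in $\mathbb Z^r$, starting at $0$ and proceeding by single moves, in which the first coordinate decreases to $-K$, and coordinates $2,\ldots,r-1$ stay in intervals of total length at most
$$200\big(r^{\eta}\sqrt K+r^{2\eta}\big).$$
\end{prop}

\begin{proof}
Consider the loops
$$A=(1,0,1),\qquad B=(1,2,1),\qquad E=(1,2,3,2,1),$$
and the walk $(E^NBA^{N+2}B)^N$ with starting vector $e_1$. Each of its $N$ periods restores coordinate $1$ and raises coordinate $2$ by four.

We claim that this walk is robust. By Lemma~\ref{lem:walks}(c), the only possible conflict is $1<2$. Suppose that a factor $E^N$ begins with coordinate $2$ equal to $g$. For the steps of this factor and of the adjacent loops $B$, the intervals $I_t(2)$ lie in $[g-2,g+2]$. For the following loops $A$ they equal $\{g+2\}$, and the next factor $E^N$ begins at $g+4$. Thus coordinate $2$ may fall only within a stretch formed by one factor $E^N$ and its adjacent loops $B$. There the walk stays in $[1,3]$, and Lemma~\ref{lem:walks}(c) proves the claim.

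The intervals $I_t(1)$ and $I_t(2)$ lie in ranges of lengths $2N+6$ and $4N+2$, whose sum is at most $14N$. Apply the $(2,2)$-refinement $j$ times. By Proposition~\ref{prop:refine}, the result is robust, and its coordinates $2^j,\ldots,2^{j+1}$ stay in intervals of total length at most $14N\cdot13^j$.

If a walk makes $f(x)$ moves at $x$, then its refinement makes $9f(x-1)+4f(x)$ moves at $2x-1$, and $4f(x-1)+9f(x)$ moves at $2x$. The original walk has $f(0),f(1)\ge N^2$. By induction, the final walk makes at least $13^jN^2$ moves at each of $2^j-1$ and $2^j$.

Let $j$ be least with $2^j\ge r$, so that $13^j\le13r^{2\eta}$, and let $N=\lceil\sqrt{K/13^j}\,\rceil$. Add together all coordinates with index less than $2^j$, keep the next $r-2$ coordinates, and add together the rest. This gives a sequence in $\mathbb Z^r$ whose first coordinate never increases and whose last never decreases, so it is still admissible. Each step induces a single move or no change. Delete the repeated terms, subtract the starting vector, and stop when the first coordinate reaches $-K$. The total length of the intervals is at most $14(\sqrt{13^jK}+13^j)$, which gives the stated bound.
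\end{proof}

If this sequence has reached $h$, then it has made $-h(1)-\cdots-h(x)$ moves at $x$. Therefore, if $P$ bounds the total length of the intervals, then at every moment
\begin{equation}\label{eqn:counts}
\big|\#\{\text{moves at }x\}-\#\{\text{moves at }1\}\big|\le P\qquad(1\le x<r).
\end{equation}

\section{Proofs of the main theorems}\label{section:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $m=\min\{k,n-k\}$. A permutation avoiding $(r+1)r\cdots1$ has at most $r$ layers, so Lemma~\ref{lem:flux} gives $M_k(n,r)\le(r-1)m$.

Let $P=\lceil400r^\eta\sqrt n\,\rceil$. We will show that $M_k(n,r)\ge(r-1)(m-3P)$, so we may assume that $m>3P$. Then $r^{2\eta}\le n$, and Proposition~\ref{prop:passage} with $K=m-2P$ gives intervals of total length at most $P$.

Translate each coordinate $x\in\{2,\ldots,r-1\}$ so that its least value is $0$, and let $a_x$ be its greatest value. Let $\sigma\le P$ be the initial sum of these coordinates. Translate the first coordinate to start at $a_1=k-\sigma\ge K$, and set
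$$a_r=n-a_1-\cdots-a_{r-1}\ge n-k-P\ge K+P.$$
By~\eqref{eqn:counts}, the last coordinate stays in $[0,a_r]$, and there are at least $(r-1)(K-P)$ moves. Lemma~\ref{lem:heights} gives $\mx_k(w_a)\ge(r-1)(m-3P)$.
\end{proof}

For part (b) we use the crossing lemma \cite{acns}: there is a constant $c_0>0$ such that a straight-line drawing of a simple graph with $V$ vertices and $E\ge4V$ edges has at least $c_0E^3/V^2$ pairs of crossing edges.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Suppose that $w$ avoids $(r+1)r\cdots1$ and has a reduced decomposition with $(r-1)n/2-\Delta$ occurrences of $s_k$. Since $r^{5/2}\sqrt n\le n$, we may assume that $\Delta\le n/32$. By Lemma~\ref{lem:flux},
\begin{equation}\label{eqn:deficit}
\Delta=\sum_{x=1}^{r-1}\Big(\frac n2-F_x\Big)+\sum_{\text{exchanges}}(\text{span}-1),
\qquad \frac n2-F_x\ge\Big|L_x-\frac n2\Big|.
\end{equation}
In particular, the exchanges of span greater than one number at most $\Delta$.

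Let $b=\lfloor r/4\rfloor$. Form a graph whose vertices are the values in layers $b+1,\ldots,r-b$, and whose edges are the exchanges of span one between these values. This graph is simple, because no pair is transposed twice. By~\eqref{eqn:deficit}, its numbers of vertices and edges satisfy
\begin{equation}\label{eqn:sizes}
bV\le\sum_{x=1}^b(L_{r-x}-L_x)\le\Delta,\qquad
E\ge(r-2b-1)\frac n2-2\Delta\ge\frac{rn}{16}.
\end{equation}
Thus $E\ge4V$. Draw the value $p$ at the point $(\rk(p),p)$, and draw the edges straight. We will show that at most $5n^2$ pairs of edges cross.

Suppose that $(p,q)$ and $(p',q')$ are edges between the same two layers, with $(p,q)$ occurring later. Then
\begin{equation}\label{eqn:above}
p\ge p'\quad\text{implies}\quad q>q'.
\end{equation}
Indeed, if $p\ge p'$ and $q\le q'$, then just after the earlier exchange the front contains $q$ but not $p$. So $p$ and $q$ would already have been transposed.

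Place a token on each value of the initial front, and at an exchange $(p,q)$ pass the token from $p$ to $q$. A \emph{run} is a maximal sequence of consecutive exchanges of one token that are all edges of our graph. The runs partition the edges, and there are at most $k+\Delta\le2n$ of them.

Fix two runs. The integers $x$ that both cross form an interval. Split it into maximal subintervals on which the same run is the later one to cross $x$. By~\eqref{eqn:above}, when two edges cross in the drawing, the later run passes from below to above. It then stays above for as long as it remains the later run. Hence each subinterval accounts for at most one crossing pair.

Consider a subinterval $[x,y]$ that is neither first nor last, on which the run $\rho$ is later than $\rho'$. Let $t'<t$ be the times at which $\rho'$ and $\rho$ cross $x$. The run $\rho$ is the earlier one at both $x-1$ and $y+1$. So between times $t'$ and $t$, its token is in layer $x$, and the other token is in layers $x+1,\ldots,y+1$. The token of $\rho'$ is in position $k$ at time $t'$, and that of $\rho$ is in position $k$ at time $t$. Therefore, in between, two vertices carrying these tokens are transposed.

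This transposition determines the two tokens and $x$, and hence the runs and the subinterval. So there are at most $\binom V2$ such subintervals over all pairs of runs. The number of crossing pairs is thus at most $2\binom{2n}2+\binom V2\le5n^2$.

The crossing lemma now gives $c_0(rn/16)^3\le5n^2V^2$. Hence $V$ is at least a constant multiple of $r^{3/2}\sqrt n$, and the result follows from $\Delta\ge bV\ge rV/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
The first inequality is Lemma~\ref{lem:flux}. For the second, choose a positive integer $P=O_r(\sqrt n)$ that bounds the total length in Proposition~\ref{prop:passage} whenever $K\le n$ and the dimension is at most $r$. Let $d=2r^3P$, and take $C_r$ large enough that every $a_x\ge2d$. If $\min\{k,n-k\}\le rd$, then the whole sum is $O_r(\sqrt n)$, so assume otherwise.

Set $a'_x=a_x-2d$ and $k'=k-rd$, and define $n'$ and $L'_x$ from $a'$. Let $u$ and $u'$ be the vectors of sum $k'$ obtained by filling the capacities $a'_x$ from the left and from the right, respectively. Then
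$$F'_x:=\sum_{y\le x}\big(u(y)-u'(y)\big)=\min\{k',\,n'-k',\,L'_x,\,n'-L'_x\}.$$
This differs from the corresponding term in the theorem by at most $2rd$. The sequence $F'$ is unimodal; let $b$ be an index at which it is greatest. Its superlevel sets are intervals containing $b$, so we can write
$$u'-u=\sum_i K_i(e_{y_i}-e_{x_i}),\qquad \sum_iK_i(y_i-x_i)=\sum_xF'_x,$$
with at most $r-1$ terms, $1\le K_i\le n$, and $x_i\le b<y_i$.

Start at $u+(d,\ldots,d)$. In phase $i$, perform the moves of Proposition~\ref{prop:passage} on coordinates $x_i,\ldots,y_i$, with $K=K_i$. Between consecutive phases, add the vector
$$z=rP\sum_{x\le b<y}(e_y-e_x)$$
in a single step.

Two times in the same phase do not violate admissibility. During any part of a phase, a coordinate $x\le b$ increases by at most $P$, while adding $z$ decreases it by at least $rP$. So between times in different phases all coordinates $x\le b$ decrease, and similarly all others increase. Thus the whole sequence is admissible.

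By~\eqref{eqn:counts}, the change since the start of phase $i$ is always within $P$, in each coordinate, of $\kappa(e_{y_i}-e_{x_i})$ for some $0\le\kappa\le K_i$. Adding such main terms to $u$ gives a vector lying coordinatewise between $u$ and $u'$. The errors and the copies of $z$ contribute at most $rP+r^3P\le d$ to any coordinate. Hence coordinate $x$ stays in $[0,a_x]$, and Lemma~\ref{lem:heights} gives
$$\mx_k(w_a)\ge\sum_i(K_i-P)(y_i-x_i)\ge\sum_xF'_x-r^2P,$$
as required.
\end{proof}

For the last theorem, we draw the vectors of a walk as curves among random points, and bend the curves slightly so that all of them have the same number of points below.

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Choose $n$ independent uniform points in the square $|X|+|Y|\le1$. Label them $1,\ldots,n$ in increasing order of $X+Y$, and list the labels in increasing order of $Y-X$. The result is a uniformly random permutation $w$.

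Let $g_0,\ldots,g_T$ be $1$-Lipschitz functions such that, for $s<t$, the function $g_t-g_s$ is never positive to the left of a place where it is negative. Let $A_t$ be the set of points below the graph of $g_t$. We claim that these sets satisfy conditions (i) and (ii) of Lemma~\ref{lem:fronts}. If $p\in A_s\setminus A_t$ and $q\in A_t\setminus A_s$, then $X_p<X_q$ and
$$Y_q-Y_p>g_s(X_q)-g_s(X_p)\ge X_p-X_q,$$
so $p<q$. If $p<q$ is not an inversion, then $Y_q-Y_p>|X_q-X_p|$, so $q\in A_t$ implies $p\in A_t$. It remains to find many such functions with $|A_t|=\lfloor n/2\rfloor$.

Start with the one-step walk $0\to1$ with vector $e_0$, and apply the $(3,4)$-refinement $j$ times, so that $\alpha=8$. By Proposition~\ref{prop:refine}, the resulting vectors $v_t$ are admissible, have entries in $[0,2\cdot8^j]$, and vanish unless $-2^j<x<2^{j+1}$. The segments have lengths $30$ and $34$, and rightward steps outnumber leftward steps by $2^j$. Thus the number of steps satisfies $T_{j+1}=32T_j-2^{j+1}$, and
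$$T_j=(14\cdot32^j+2^j)/15.$$
During a segment that starts at $\widehat v$, coordinate $2x$ is within $16$ of $8v(x)$, and coordinate $2x+1$ is within $4$ of $4v(x)+4v(x+1)$. So the largest difference $D_j$ between adjacent coordinates satisfies $D_{j+1}\le4D_j+20$. Since $D_0=1$, we have $D_j\le8\cdot4^j$.

Let $m$ be an even integer close to a large constant multiple of $\log n$, and let $j$ be greatest with $16^j\le n/(720m)$. Divide $|X|\le1/4$ into $3\cdot2^j$ vertical strips of width $\delta=1/(6\cdot2^j)$, and number their boundaries from $-2^j$ to $2^{j+1}$. Measure heights in units of $\theta=2m/(n\delta)$, so that a unit of height in one strip contains $m$ points on average.

Fix a strip and integers $u,v\in[0,2\cdot8^j]$. Consider the path of two line segments with heights $u,z,v$ at the left side, middle, and right side of the strip. Let $N(u,z,v)$ be the number of points in the strip below this path, minus the number in the strip below $Y=0$. When $|z-(u+v)/2|\le4^j$, the path lies inside the square. Then $N(u,z,v)$ is a sum of independent variables with values in $\{-1,0,1\}$, with mean $m(u+2z+v)/4$ and variance at most $3m8^j$.

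With probability tending to $1$, the following hold in every strip.
\begin{enumerate}
\item For all $u$ and $v$ as above,
$$N\big(u,\tfrac{u+v}2-4^j,v\big)<\tfrac{m(u+v)}2<N\big(u,\tfrac{u+v}2+4^j,v\big).$$
\item There are fewer than $m/2$ points in every trapezoid that spans half of the strip and has heights $[u,u+1]$ at the side and $[z,z+\frac12]$ in the middle, where $u$ and $2z$ are integers of absolute value at most $8^{j+1}$.
\end{enumerate}
Indeed, a failure in (1) requires a deviation of $m4^j/2$ from the mean, and a trapezoid in (2) contains at most $3m/8$ points on average. By Bernstein's inequality, each of these $O(n^2)$ failures has probability $e^{-\Omega(m)}$.

Almost surely $N(u,z,v)$ increases by one at a time as $z$ grows. So by (1) we can choose $z(u,v)$, depending on the strip, with
$$N\big(u,z(u,v),v\big)=\frac{m(u+v)}2\quad\text{and}\quad\Big|z(u,v)-\frac{u+v}2\Big|\le4^j.$$
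This function is nondecreasing in each argument. For if $z(u+1,v)<z=z(u,v)$, then $N(u+1,z,v)\ge N(u,z,v)+m/2$. The triangle between these two paths would contain at least $m/2$ points, contrary to (2). The argument for $v$ is the same.

Between boundaries $x$ and $x+1$, let $g_t$ be the chosen path for $u=v_t(x)$ and $v=v_t(x+1)$. Outside the strips, let $g_t=0$. Its slopes are at most $(D_j+2\cdot4^j)\theta/\delta\le720m16^j/n\le1$ in absolute value.

By the monotonicity of $z$, if $g_t-g_s$ is nonzero in the middle of a strip, then it has the same sign at one of the sides. Also, $g_t-g_s$ is linear on each half of a strip. A positive value to the left of a negative value would therefore give two boundaries with the same property, contradicting admissibility. Thus the functions $g_t$ are of the required kind.

The size of $A_t$ is the number of points below $Y=0$ plus $m\sum_xv_t(x)$. This does not depend on $t$, and the second term lies between $0$ and $m16^j\le n/720$. Add the same triangular bump, up or down and with slopes at most $1$, to every $g_t$ over $1/4\le X\le1/2$. The largest such bump in either direction contains $(1+o(1))n/128$ points with probability tending to $1$. So we can choose its height to make the common size exactly $\lfloor n/2\rfloor$.

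Finally, a move at $x$ lowers by $m/2$ the number of points below the curve between boundaries $x-1$ and $x$. By Lemma~\ref{lem:fronts},
$$\mx_{\lfloor n/2\rfloor}(w)\ge\frac{mT_j}2=\Omega\big(m(n/m)^{5/4}\big),$$
which proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{acns} M.~Ajtai, V.~Chv\'atal, M.~M.~Newborn, E.~Szemer\'edi, Crossing-free subgraphs, Ann.~Discrete Math. 12 (1982), 9--12.

\bibitem{bjorner-brenti} A.~Bj\"orner, F.~Brenti, Combinatorics of Coxeter Groups, Graduate Texts in Mathematics 231, Springer, New York, 2005.

\bibitem{dey} T.~K.~Dey, Improved bounds for planar $k$-sets and related problems, Discrete Comput.~Geom. 19 (1998), 373--382.

\bibitem{elnitsky} S.~Elnitsky, Rhombic tilings of polygons and classes of reduced words in Coxeter groups, J.~Combin.~Theory Ser.~A 77 (1997), 193--221.

\bibitem{ggjnp} C.~Gaetz, Y.~Gao, P.~Jiradilok, G.~Nenashev, A.~Postnikov, Repeatable patterns and the maximum multiplicity of a generator in a reduced word, Combinatorial Theory 4(2) (2024), arXiv:2204.03033.

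\bibitem{holmsen-lee} A.~F.~Holmsen, D.~Lee, A polynomial lower bound for halving pseudolines, preprint (2026), arXiv:2612.34200.

\bibitem{leclerc-zelevinsky} B.~Leclerc, A.~Zelevinsky, Quasicommuting families of quantum Pl\"ucker coordinates, Amer.~Math.~Soc.~Transl.~Ser.~2 181 (1998), 85--108.

\bibitem{lovasz} L.~Lov\'asz, On the number of halving lines, Ann.~Univ.~Sci.~Budapest.~E\"otv\"os Sect.~Math. 14 (1971), 107--108.

\bibitem{tamaki-tokuyama} H.~Tamaki, T.~Tokuyama, A characterization of planar graphs by pseudo-line arrangements, Algorithmica 35 (2003), 269--285.

\bibitem{tenner-rep} B.~E.~Tenner, Repetition in reduced decompositions, arXiv:1106.2839.

\bibitem{tenner-range} B.~E.~Tenner, The range of repetition in reduced decompositions, arXiv:2002.10503.

\bibitem{tenner-vatter} B.~E.~Tenner, V.~Vatter, Cyclomatic numbers and permutations, preprint (2026), arXiv:2607.06198.

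\end{thebibliography}
\end{document}
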